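\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\bir}{\dashrightarrow}
\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}

\title{Termination of log flips on log symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that every sequence of klt log flips with rational boundary terminates on a projective variety which carries a log symplectic form with lc polar divisor. There is no restriction on the dimension, on the choice of the extremal rays, or on the positivity of the pair. In particular, every such LMMP terminates on the Hilbert schemes of points of a surface with a nodal anticanonical curve.
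\end{abstract}
\maketitle

\section{Introduction}

We work over $\C$, and boundaries have rational coefficients. The terminology is explained in section 2.

Birkar \cite{B}, using ideas of Shokurov, obtained log minimal models of klt pairs from termination of terminal log flips. Existence of log minimal models has recently been established in all dimensions \cite{O1}. What remains of the problem is termination of an arbitrary sequence of log flips. This is known in dimension at most $4$ (see \cite{O2}). In every dimension it is known for klt pairs with big boundary \cite{H}, and on irreducible symplectic manifolds \cite{LP}.

The case in which $K_X+B$ is not pseudo-effective is particularly difficult, because the induction on dimension of \cite{B2} needs an effective divisor numerically equivalent to $K_X+B$. We prove termination for a class of varieties of unbounded dimension which includes many rationally connected varieties that are not of Fano type.

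A \emph{log symplectic pair} is a projective lc pair $(X,\Delta)$ of even dimension $d$, with $\Delta$ reduced and possibly zero, together with a closed rational $2$-form $\omega$ such that
\begin{itemize}
\item $\omega$ has at most log poles along the components of $\Delta$ and is regular along all other prime divisors of $X$;
\item $\Div(\omega^{d/2})=-\Delta$.
\end{itemize}

\begin{thm}\label{main}
Let $(X,\Delta)$ be a log symplectic pair, and let $B$ be any boundary such that $(X,B)$ is klt. Then every sequence of log flips starting with $(X,B)$ terminates.
\end{thm}

\begin{cor}\label{hilb}
Let $S$ be a smooth projective surface with a reduced anticanonical curve having at worst nodes, and let $X=S^{[n]}$ be its Hilbert scheme of $n$ points. Then every LMMP on a klt pair $(X,B)$ ends with a log minimal model or a Mori fibre space.
\end{cor}

The boundary $B$ is unrelated to $\Delta$, and $B=0$ is allowed. In the corollary, $S$ can be the blow-up of any number of points on a smooth plane cubic. The theorem also covers all projective symplectic varieties, and the blow-ups of toric varieties which compactify cluster varieties with nondegenerate exchange matrix \cite{GHK}. See \cite{P} for background on log symplectic forms. We do not prove the termination conjecture for arbitrary varieties. The form $\omega$ is needed for the lower bound in Lemma \ref{l-lower}.

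The idea is the following. In an infinite sequence, only finitely many valuations of nearly minimal log discrepancy are ever affected, so their log discrepancies eventually change very little. By degenerating annuli to nodal curves, we show that each flip nevertheless takes such a valuation through a prescribed value, up to sign and translation.

The cycle argument in Lemma \ref{l-finite} is Shokurov's \cite{Sh}. The description of a flip by a $\G$-action is due to Reid and Thaddeus \cite{Th}. Lemma \ref{l-lower} is a log version of the semismallness argument for symplectic singularities \cite{N,Ka}. The use of recurrence in Lemma \ref{l-centres} comes from the toric case of ACC \cite{Bo}, and the dimension count in Lemma \ref{l-node} is modelled on Mori's bend and break. We also rely on three theorems from recent preprints, stated in Remark \ref{r-input}.

\section{Basics}

\begin{defn}
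A \emph{log flip} of a projective klt pair $(X,B)$ is a diagram $X\to Z\leftarrow X^+$ of small birational morphisms of normal projective varieties, not isomorphisms, with $-(K_X+B)$ and $K_{X^+}+B^+$ ample$/Z$. Here $B^+$ is the birational transform of $B$.

A \emph{valuation} is $v=\lambda\ord_E$, where $E$ is a prime divisor on some birational model and $\lambda\in\Q_{>0}$. It is \emph{integral} if $\lambda\in\Z$. Its log discrepancy is $a(v,X,B)=\lambda\, a(E,X,B)$. For a $\Q$-Cartier divisor $D$, we write $v(D)$ for $\lambda$ times the coefficient of $E$ in the pullback of $D$.

A log flip does not decrease log discrepancies. We say that it \emph{moves} $v$ if it increases $a(v,X,B)$. This happens exactly when the centre of $v$ on $X$ is in the flipping locus, or equivalently its centre on $X^+$ is in the flipped locus. In a sequence $X_i\bir X_{i+1}$ of log flips we put $a_i(v)=a(v,X_i,B_i)$.
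\end{defn}

\begin{defn}
A \emph{Calabi-Yau boundary} on $X$ is a reduced divisor $\Delta$ such that $(X,\Delta)$ is lc and $\Delta=-\Div\Omega$ for a rational top form $\Omega$. Then
$$
a_\Delta(v):=a(v,X,\Delta)=\lambda(1+\ord_E\Omega)
$$
is the \emph{log order} of $\Omega$ at $v$. It does not depend on the model, and it is an integer if $v$ is integral. So Calabi-Yau boundaries and log symplectic pairs are preserved by log flips and divisorial contractions. Log orders are also unchanged by pullback to finite covers.
\end{defn}

\begin{rem}\label{r-input}
We use the following results.

(1) For a pair $(X,B)$, the minimal log discrepancy is a lower semicontinuous function on the closed points of $X$. In particular, it is at most $\dim X$ \cite[Theorem 1.1, Corollary 1.4]{L}. Another proof has been announced by J.~Liu; see \cite{GNS}.

(2) Given $m$ and $\epsilon>0$, there is $t>0$ with the following property. Each closed point of an $\epsilon$-lc variety $X$ of dimension $m$ lies on an effective Cartier divisor $H$, defined near the point, such that $(X,tH)$ is lc there. This is the main theorem of \cite{O3} for the identity contraction.

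(3) The smooth locus of a klt Fano variety contains a nonconstant free rational curve \cite{X}, \cite[Corollary 6.2]{CT}. A general deformation of this curve avoids any given closed subset of codimension $\ge2$, and is not contained in any given divisor \cite[II.3]{K}.
\end{rem}

\begin{rem}\label{r-lift}
Let $X_i\bir X_{i+1}/Z_i$ be an infinite sequence of log flips. Let $Y_1\to X_1$ be projective and birational, with $Y_1$ $\Q$-factorial, and assume that the crepant pullback $B_{Y_1}$ of $B_1$ is effective. By \cite{BCHM}, some LMMP$/Z_1$ on $K_{Y_1}+B_{Y_1}$ terminates. It has at least one step, and its end product $Y_2$ maps crepantly to $X_2$. Repeating this, and discarding finitely many steps, we get an infinite sequence of extremal $\Q$-factorial log flips. If the original sequence does not move $v$, then neither does the new one.
\end{rem}

\begin{rem}\label{r-W}
Let $X\to Z\leftarrow X^+$ be an extremal log flip of a $\Q$-factorial klt pair $(X,B)$ of dimension $d$, and let $\Delta=-\Div\Omega$ be a Calabi-Yau boundary. Write $a(v)$ and $a^+(v)$ for the log discrepancies before and after the flip. Choose a positive integer $N$ with $NB$ integral, and put $D=N(\Delta-B)$. Replace $Z$ by an affine open subset and define
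$$
W=\Spec\bigoplus_{k\in\Z}H^0(Z,kD)\,s^k .
$$
This is a normal variety with a $\G$-action. Outside a subset of codimension $\ge2$ it is a $\G$-bundle over the smooth locus of $Z$. So each divisor $F$ on $Z$ has a pullback $F_W$, and
$$
D_W=\Div s,\qquad \Delta_W=-\Div(\Omega\wedge\dlog s).
$$
Each $F_W$ is $\Q$-Cartier, because $F$ differs from a rational multiple of $D$ by a $\Q$-Cartier divisor on $Z$.

Let $u$ be a valuation with a centre on $W$, and let $v=u|_{\C(Z)}$. If $v$ is trivial then $u(s)=0$. Otherwise
\begin{equation}\label{e-W}
\begin{gathered}
a_\Delta(v)\le a(u,W,\Delta_W),\qquad a(v)\le a(u,W,B_W),\\
Na(v)\le Na_\Delta(v)+u(s)\le Na^+(v).
\end{gathered}
\end{equation}
The first inequality holds because $\dlog s$ has at most a log pole along $u$. A multiple of $D$ is free on $X$ and a multiple of $-D$ is free on $X^+$. So the inequalities $u(fs^k)\ge0$, for $f\in H^0(Z,kD)$, give $v(D_X)\le u(s)\le v(D_{X^+})$, which is the second line. The remaining inequality follows from $a(u,W,B_W)=a(u,W,\Delta_W)+u(s)/N$.

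The $\G$-invariant valuations centred on $W$ are the extensions $v_\theta$ given by $v_\theta(\sum f_ks^k)=\min(v(f_k)+k\theta)$, where $\theta\in[v(D_X),v(D_{X^+})]$ is rational. They satisfy $a(v_\theta,W,\Delta_W)=a_\Delta(v)$. Using an equivariant log resolution, we see that $(W,\Delta_W)$ is lc and that $(W,B_W)$ and $W$ are klt.

Suppose that the flip moves $v$. Let $\zeta$ be the generic point of its centre on $Z$, of codimension $z$. If $\theta$ is in the interior of the above interval, then the centre of $v_\theta$ is the $\G$-fixed point $o$ over $\zeta$, which has residue field $\C(\zeta)$.

We can make $o$ a closed point. Choose regular functions $t_1,\dots,t_{d-z}$ on $Z$ giving a transcendence basis of $\C(\zeta)$, and base change $W$ to the algebraic closure of $\C(t_1,\dots,t_{d-z})$. We identify this field with $\C$ and call the result the \emph{slice} of $W$ at $\zeta$. It has dimension $z+1$, and we write $o$ for a closed point over $o$. Valuations over the slice restrict to valuations over $W$ with the same log discrepancies.
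\end{rem}

\section{Proofs}

\begin{lem}\label{l-finite}
Consider an infinite sequence of log flips. Let $\mu_i$ be the least value of $a_i$ on the integral valuations moved by the $i$-th flip. Assume that $\mu_i>\mu-\frac14$ for some $\mu\in\R$ and all $i$. Then only finitely many integral valuations $v$ with $a_1(v)\le\mu+\frac12$ are moved by the sequence.
\end{lem}

\begin{proof}
All valuations in this proof are integral. The $i$-th flip moves only finitely many $v$ with $a_i(v)<\mu_i+1$. Indeed, take a log resolution of $(X_i,B_i)$ and of the flipping locus, with reduced divisor $\sum E_j$. Then $a_i(v)=k+\sum v(E_j)a_i(E_j)$, where $k\ge0$ is an integer which vanishes only if $v$ is monomial. The sum is at least $\mu_i$, so $k=0$ and the weights $v(E_j)$ are bounded.

Choose $r$ with $r(K_{X_1}+B_1)$ Cartier, so that $a_1$ has values in $\frac1r\Z$. We claim that for each $b\in\frac1r\Z$ with $0<b\le\mu+\frac12$, only finitely many flips move a valuation with $a_i(v)=b$. The lemma follows by considering the first flip which moves a given valuation.

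We use induction on $b$. By the cases already proved, only finitely many $v$ with $a_1(v)<b$ are ever moved. Hence for $i\gg0$,
\begin{equation}\label{e-in}
\text{no $v$ satisfies } a_i(v)<a_{i+1}(v)\in\tfrac1r\Z\cap(0,b].
\end{equation}

For a point $\eta\in X_i$, let $m_i(\eta)$ be the least value of $a_i(v)$ among the $v$ with centre $\eta$ and $a_i(v)\in\frac1r\Z$. Locally on $X_i$, take the cyclic cover associated to the Weil divisor $r(K_{X_i}+B_i)$. It is \'etale in codimension one, and $v$ extends to an integral valuation on it if and only if $a_i(v)\in\frac1r\Z$. So $m_i$ is the minimal log discrepancy on this cover. By Remark \ref{r-input}(1), for each $0\le k<\dim X_i$ the closed points with $m_i(x)\le b+k$ form a closed set $T_i\subset X_i$. By \cite[Proposition 2.1]{A}, a $k$-dimensional subvariety lies in $T_i$ if and only if $m_i\le b$ at its generic point.

Let $\rho_i$ be the dimension of the span of the algebraic classes in $H_{2k}(T_i,\Q)$. Removing the flipping locus from $T_i$ and the flipped locus from $T_{i+1}$ gives the same set $T^\circ$. For $i\gg0$ we have $\dim(T_{i+1}\setminus T^\circ)<k$ by \eqref{e-in}. So the algebraic classes in the Borel-Moore homology of $T^\circ$ in degree $2k$ span a space of dimension $\rho_{i+1}$. The algebraic classes of $T_i$ surject onto this space, hence $\rho_i\ge\rho_{i+1}$.

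Suppose that the flip moves some $v$ with $a_i(v)=b$ whose centre has dimension $k$. The class of this centre is nonzero because $T_i$ is projective, and it restricts to zero on $T^\circ$. Thus $\rho_i>\rho_{i+1}$. This happens only finitely often for each $k$, which proves the claim.
\end{proof}

\begin{lem}\label{l-centres}
Consider a sequence of extremal $\Q$-factorial log flips of dimension $d$, and let $\Delta$ be a Calabi-Yau boundary on $X_1$. Then only finitely many of the flips move a valuation with $a_\Delta=0$.
\end{lem}

\begin{proof}
We may assume that the sequence is infinite. We first fix some constants. Let $t\in(0,1)$ be a rational number which satisfies Remark \ref{r-input}(2) for $\epsilon=\frac12$ in all dimensions $\le d+5$. Fix an integer $b\ge20/t$. By ACC for lc thresholds \cite{HMX}, there is a prime $M>b^2+b$ with the following property.
\begin{itemize}
\item[($*$)] Let $W'$ be klt of dimension $\le d+1$, and let $(W',\Delta')$ be lc with $\Delta'$ reduced. If a closed point with ideal $\mathfrak m$ is an lc centre, then $(W',(1-\frac1M)\Delta',\mathfrak m^{t/2})$ is not lc.
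\end{itemize}
Indeed, for a general divisor $H$ defined by an element of $\mathfrak m$, the lc threshold of $\Delta'$ with respect to $(W',\frac t2H)$, if defined, is less than $1$ and belongs to a fixed ACC set.

The integral valuations with $a_\Delta(v)=0$ and $a_1(v)\le M$ form a finite set, since they are monomial with bounded weights on a fixed log resolution. Let $\mathcal S$ consist of those for which $a_\infty(v):=\lim a_i(v)\le M$. Choose $N$ with $NB_1$ integral, and put
$$
\Lambda=\{0\}\cup\{Na_\infty(v)\mid v\in\mathcal S\}\subset\R/\Z .
$$
Write $\|\cdot\|$ for the distance to the nearest integer. Choose $0<\eta\le\frac18$ with $\|\sigma\|\ge4\eta$ for all nonzero $\sigma\in\Lambda$. By Dirichlet's theorem there is an integer $p\ge b$ with $\|p\sigma\|<\eta$ for all $\sigma\in\Lambda$. Put $q=b(1+p)$ and $\delta=\eta/(1+p)$.

Suppose that the $i$-th flip moves a valuation with $a_\Delta=0$. We will find an integral valuation $v$ and a number $\theta$ such that
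\begin{equation}\label{e-goal}
\begin{gathered}
a_\Delta(v)=0,\qquad a_i(v)\le M,\qquad Na_i(v)\le\theta\le Na_{i+1}(v),\\
\|\theta-\sigma\|>\delta\quad\text{for all }\sigma\in\Lambda .
\end{gathered}
\end{equation}
For $i\gg0$ this is impossible, because then $v\in\mathcal S$ and $|\theta-Na_\infty(v)|\le\delta$.

Let $W$ be the slice of Remark \ref{r-W} at the centre of the moved valuation. Then $o$ is an lc centre of $(W,\Delta_W)$. Near $o$ write $\ell\Delta_W=\Div g$, where $g$ is homogeneous and $\ell$ is minimal. Let $y^{\ell M}=g$, and let $W''\to W'\to W$ be the normal covers obtained by adjoining $y$ and $y^M$ respectively. Each has one point over $o$. The cover $W'\to W$ is \'etale in codimension one. The variety $W''$ is crepant to $(W',(1-\frac1M)\Delta')$, where $\Delta'=\Div y^M$, so it is klt.

Take a very large prime $r$. We let $G=\mu_r\times\mu_M$ act on $W''\times\C^4$. The factor $\mu_r$ acts on $W$ through $\G$, and this action lifts to $W''$ since $r\nmid\ell M$. The factor $\mu_M$ acts trivially on $W$ and with weight $1$ on $y$. The coordinates $w_1,\dots,w_4$ have weights
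$$
(1,0),\qquad(-1-p,0),\qquad(0,b),\qquad(q,-b).
$$
This action is free in codimension one.

No nonconstant monomial $y^{k_0}w_1^{k_1}\cdots w_4^{k_4}$ of degree less than $b$ is invariant. Indeed, invariance under $\mu_M$ gives $k_0+b(k_3-k_4)=0$, so $k_0=0$ and $k_3=k_4$. Invariance under $\mu_r$ then gives $k_1-(1+p)k_2+qk_4=0$, so $k_4=k_2=k_1=0$. Therefore each invariant function vanishing at $(o,0)$ lies in $\mathfrak m+\mathfrak n^b$, where $\mathfrak m$ is generated by the maximal ideal of $o\in W'$ and $\mathfrak n=(y,w_1,\dots,w_4)$.

Suppose that $Q=(W''\times\C^4)/G$ is $\frac12$-lc. By the choice of $t$, the multiplier ideal of $(\mathfrak m+\mathfrak n^b)^{3t/4}$ is trivial at $(o,0)$. By the summation formula \cite{T}, so is that of $\mathfrak m^{t_1}\mathfrak n^{bt_2}$, for some $t_1,t_2\ge0$ with $t_1+t_2=\frac34t$. The ideal $\mathfrak n$ defines a subscheme of codimension $5$ through $(o,0)$, at whose generic points $W''\times\C^4$ is smooth. So $bt_2<5$, hence $t_1>\frac t2$. This contradicts $(*)$.

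Thus there is a valuation $u$ over $W''\times\C^4$, integral on $Q$, whose log discrepancy is positive and less than $\frac12$. This log discrepancy equals
$$
k+u(y)+u(w_1)+\dots+u(w_4),
$$
where $k\ge0$ is the log order of $\Omega\wedge\dlog s\wedge\bigwedge_j\dlog w_j$. This form is $G$-invariant, so $k$ is an integer, and therefore $k=0$.

Put $\theta=u(s)$. Since $u$ is integral on invariant functions, modulo $\Z$ we have
$$
u(w_1)\equiv\theta,\qquad u(w_2)\equiv-(1+p)\theta,\qquad u(w_3)+u(w_4)\equiv q\theta .
$$
Assume that $\|\theta-\sigma\|\le\delta$ for some $\sigma\in\Lambda$. Then $u(w_1)+u(w_2)=\|p\theta\|<2\eta$. So $\|\sigma\|<3\eta$, which means that $\sigma=0$ and $u(w_1)\le\delta$. Since $u(w_2)\in[0,\frac12)$, the second congruence forces $u(w_1)=0$. Hence $\theta\in\Z$ and all the $u(w_j)$ vanish. The product of $y$ with a suitable monomial in $w_1,w_3$ is invariant, so $u(y)=0$ too. Then $u$ has log discrepancy zero, a contradiction. This proves the second line of \eqref{e-goal}.

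In particular $\theta\ne0$, so the restriction $v$ of $u$ to $\C(X_i)$ is a nontrivial integral valuation. As in \eqref{e-W}, we have $a_\Delta(v)\le k=0$ and $Na_i(v)\le\theta\le Na_{i+1}(v)$. Finally, $\theta/N\le u(\Delta_W)=Mu(y)\le M$. This proves \eqref{e-goal}.
\end{proof}

\begin{lem}\label{l-lower}
In the setting of Remark \ref{r-W}, assume that $(X,\Delta)$ is log symplectic and dlt, and that the flip moves no valuation with $a_\Delta=0$. Let $v$ be an integral valuation moved by the flip. If its centre on $Z$ has codimension $z$ and lies on exactly $c$ components of the image of $\Delta$, then
$$
2a_\Delta(v)\ge z-c .
$$
\end{lem}

\begin{proof}
Each lc centre of $(W,\Delta_W)$ is the centre of an invariant valuation extending one with $a_\Delta=0$. So it meets the part of $W$ which is a $\G$-bundle over the log smooth locus of $(X,\Delta)$. Thus $(W,\Delta_W)$ is dlt. Since $K_W+\Delta_W$ is Cartier, the pair is log smooth at the codimension two points of $W$ lying on $\Delta_W$.

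Choose $v_\theta$ whose centre $\Gamma$ is the closure of $o$, so that $\dim\Gamma=d-z$. We work in a small analytic neighbourhood of a general point of $\Gamma$. There $\Delta_W=F_1+\dots+F_c$, each $F_j$ is normal with rational singularities, and each $F_j\cap F_k$ is irreducible. Write $\ell F_j=\Div f_j$ and $\beta_j=\frac1\ell\dlog f_j$.

The residue of $\omega$ along $F_j$ is a closed $1$-form with log poles along the $F_j\cap F_k$, and its residues there are constants. After subtracting from $\omega$ a suitable constant combination of the $\beta_j\wedge\beta_k$, the residue along $F_j$ becomes a closed $1$-form holomorphic on the smooth locus of $F_j$. This form extends to a resolution $\pi$ of $F_j$ by \cite{KS}. It is locally exact, since $R^1\pi_*\C=0$ for rational singularities. Extending primitives to holomorphic functions $g_j$ on $W$, we get
$$
\omega=\sum c_{jk}\,\beta_j\wedge\beta_k+\sum\beta_j\wedge dg_j+\omega_0,
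$$
where $\omega_0$ is holomorphic on the smooth locus of $W$.

Let $E'$ be the divisor of $v_\theta$ on a resolution of $W$. By the functoriality of pullback for reflexive forms on rational singularities \cite{KS}, the forms $\omega_0$ and $dg_j$ are holomorphic along $E'$, and their restrictions to $E'$ generically come from $\Gamma$. So at a general point of $E'$, the value of $\omega$ lies in the second exterior power of the subspace of $\Omega^1(\log E')$ spanned by the $\beta_j$ and the cotangent space of $\Gamma$. It therefore has rank at most $c+d-z$.

Let $E$ be the divisor of $v$ on a resolution of $Z$. Then $E'$ dominates $E$, and the pullback of log cotangent spaces is injective at a general point of $E'$. Hence $\omega$ is a section of $\Omega^2(\log E)$ at the generic point of $E$, and it has corank at least $z-c$ along $E$. So its Pfaffian vanishes along $E$ to order at least $(z-c)/2$. This order is $a_\Delta(\ord_E)$, which is at most $a_\Delta(v)$.
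\end{proof}

For an integer $\rho\ge2$, let $\Sigma_\rho$ be the germ at the origin of the surface $UV=\tau^\rho$. The curve $\tau=0$ has two \emph{branches}, with coordinates $U$ and $V$, which we label $+$ and $-$.

\begin{lem}\label{l-surface}
Let $o\in W$ be a slice as in Remark \ref{r-W}. Let $r\ge2$ and $Q=W/\mu_r$, and let $H\subset Q$ be the image of a $\G$-invariant divisor containing the support of $\Div s$. Then for some $\rho$ there is a holomorphic map $\phi\colon(\Sigma_\rho,0)\to(Q,o)$ such that $\phi^{-1}(\Sing Q)\subset\{0\}$, neither branch is mapped into $H$, and $s^r$ has order $\equiv\pm1 \pmod r$ along the branch $\pm$.
\end{lem}

\begin{proof}
Take a Koll\'ar component computing the lc threshold of the maximal ideal of $o$, and let $\nu$ be its order function. It is $\G$-invariant, being monomial on an equivariant log resolution of that ideal. The Rees algebra of $\nu$ gives a flat family $\mathcal W\to\Spec\C[\lambda]$, with general fibre $W$ and with klt special fibre $W_0=\Spec\operatorname{gr}_\nu\OO(W)$; see \cite[\S2]{LX}.

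For $f\in\OO(W)$ of weight $k$ with $\nu(f)\ge j$, give the element $\lambda^{-j}f$ of the Rees algebra the degree $rKj+k$. For an integer $K\gg0$ this is a positive grading of $\OO(W_0)$, and $\lambda$ has degree $-rK$. Give the coordinates of $\C^2$ degree $1$. The resulting action on the klt cone $W_0\times\C^2$ is free outside $W_0\times\{0\}$, so its projectivisation $S$ is a klt Fano variety.

Let $J\subset W$ be the closed set where $W$ is singular or $\mu_r$ does not act freely. Both $J$ and its limit $J_0\subset W_0$ have codimension $\ge2$. By Remark \ref{r-input}(3), there is a free curve $\gamma\colon\PP^1\to S$ avoiding the images of $W_0\times\{0\}$ and $(J_0\cup\Sing W_0)\times\C^2$, and not contained in the divisor given by the limit of $H$. It lifts to a map
$$
\psi_0\colon\C^2\setminus\{0\}\to W_0\times\C^2
$$
which pulls back functions of degree $j$ to forms of degree $ej$, for some $e>0$. Put $\rho=er$.

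The image of $\psi_0$ lies in the smooth locus of the family $\mathcal W\times\C^2$. We deform $\psi_0$ equivariantly into this family, order by order in $\lambda$. The obstruction at order $j\ge1$ lies in $H^1(\PP^1,\mathcal E(\rho Kj))$, where $\mathcal E$ is an extension of $\gamma^*T_S$ by $\OO$. This group vanishes because $\gamma$ is free.

Regular functions on $\C^2\setminus\{0\}$ are polynomials, and the degrees of the successive corrections tend to infinity. So we can set $\lambda=1$, and we obtain a homomorphism $\psi^*\colon\OO(W)\to\C[[x_1,x_2]]$. If $f$ has weight $k$, then all terms of $\psi^*f$ have degree $\equiv ek\pmod\rho$, and the first term is the pullback by $\psi_0$ of the initial form of $f$. Hence the ideal of $J$ pulls back to an ideal of finite colength. After a general linear change of $x_1,x_2$, neither axis is mapped into the preimage of $H$.

Now substitute $x_1=U^{1/\rho}$ and $x_2=V^{(\rho-1)/\rho}$, with $U^{1/\rho}V^{1/\rho}=\tau$. Functions whose weight is divisible by $r$ become formal functions on $\Sigma_\rho$. The function $s$ has order $\equiv\pm e/\rho=\pm1/r\pmod\Z$ in the coordinates of the two branches. This gives a formal map with the required properties. These properties are preserved under sufficiently close approximation, so Artin's approximation theorem gives a holomorphic map with the same properties.
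\end{proof}

\begin{lem}\label{l-node}
Let $o\in Q$ be a closed point of a klt variety of dimension $m$. Let $G,F_1,\dots,F_c$ be $\Q$-Cartier Weil divisors, with each $F_j$ effective and containing $o$, and put $F=\sum F_j$. Let $\phi\colon(\Sigma_\rho,0)\to(Q,o)$ be holomorphic, with $\phi^{-1}(\Sing Q)\subset\{0\}$ and with neither branch mapped into these divisors. Assume that the branch $\pm$ has intersection number $\delta_\pm\notin\Z$ with $G$. Then there are integral valuations $w_\pm$ over $Q$ with $w_\pm(G)\equiv\delta_\pm\pmod\Z$ and
\begin{align*}
a(w_+,Q,F)+a(w_-,Q,F)&\le m-c,\\
a(w_+,Q,0)+a(w_-,Q,0)&\le m+c .
\end{align*}
\end{lem}

\begin{proof}
We may assume that $Q$ is affine. Choose a morphism $\pi\colon Q\to\C^m$ which is \'etale at general points of the images of both branches. Its ramification divisor $R\sim K_Q$ is $\Q$-Cartier. Shrinking $Q$, we may assume that $R,G,F_j$ have principal multiples. Let $H$ be the union of their supports and $\Sing Q$. Put
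$$
C_\tau=\{UV=\tau^\rho,\ |U|\le1,\ |V|\le1\}.
$$
After rescaling, $\phi$ is defined near $C_0$, and $C_0\cap\phi^{-1}(H)$ is the node.

\emph{Step 1: a family of curves.} Let $P$ be the space of $\C^m$-valued polynomials $q=q_0+\sum_{j=1}^L(q_jU^j+q_j'V^j)$, with $L$ large. For $(\tau,q)$ near zero, the map $\pi\phi+q$ has a unique lift $\gamma$ to $Q$, close to $\phi$, near the two boundary circles of $C_\tau$. Embed $Q$ as a closed subset of an affine space, and expand $\gamma$ on these circles as $\sum_{j\in\Z} \alpha_jU^j$ and $\sum_{j\in\Z}\beta_jV^j$. The coefficients are holomorphic in $(\tau,q)$. The map $\gamma$ extends to $C_\tau$ if and only if
$$
\alpha_{-j}=\tau^{\rho j}\beta_j,\qquad\beta_{-j}=\tau^{\rho j}\alpha_j\qquad\text{for all }j\ge0 .
$$
These equations define an analytic germ $T\subset\C\times P$, which parametrises a holomorphic family of maps $\gamma\colon C_\tau\to Q$.

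Let $A$ be one of $R,G,F_j$, with $\ell A=\Div g$. Let $\deg_\pm A$ be $\frac1\ell$ times the winding number of $g\circ\gamma$ along $|U|=1$ and $|V|=1$ respectively. These numbers are constant on $T$. For $\tau=0$ they are the intersection numbers of $A$ with the two branches. For $\tau\ne0$ their sum is the intersection number with $C_\tau$, which is an integer because $\phi(C_\tau)$ avoids $\Sing Q$. Put $e=\deg_+R+\deg_-R$.

\emph{Step 2: a lower bound on the dimension.} Fix a small $\tau\ne0$. Around each point $x\in C_\tau$ where $\phi$ meets $R$, say to order $e_x$, take a small disc mapping into a coordinate chart of $Q$. Composition with $\pi$ is a holomorphic map between open subsets of Banach spaces of bounded holomorphic maps on this disc. Its differential at $\phi$ is injective, with cokernel of dimension $e_x$. So its local image is a submanifold of codimension $e_x$. Outside these discs, $\pi\phi+q$ lifts because $\pi$ is \'etale there. Since $\sum e_x=e$, the fibre of $T$ over $\tau$ has dimension at least $\dim P-e$ at $q=0$.

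It follows that some component $T_1$ of $T$ has dimension at least $\dim P-e+1$ and contains $(\tau,0)$ for a sequence of nonzero $\tau\to0$. The curves meeting $\Sing Q$ form a proper analytic subset of $T_1$.

Number the $F_j$ so that $\deg_+F_j\in\Z$ exactly for $j\le k$. On $T_1$ impose $\tau=0$, and require that the node be mapped into $F_1,\dots,F_k$. These are $k+1$ equations, all satisfied at the origin. So we get an irreducible analytic set $T'\subset P$ with
\begin{equation}\label{e-codim}
\operatorname{codim}_PT'\le e+k .
\end{equation}

\emph{Step 3: an upper bound on the dimension.} Let $Y\to Q$ be a log resolution of $H$ which is an isomorphism outside $H$, and let $E$ be the reduced preimage of $H$. Near a general point $q\in T'$, the normalised curves lift to a holomorphic family of maps to $Y$. Their points of contact with $E$ vary holomorphically, with constant orders of contact. At such a point $x$, the orders of contact with the components of $E$ define an integral monomial valuation $w_x$. For each $A$ as above, $w_x(A)$ is the local intersection number with $A$.

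Suppose that $x$ is not the origin of a branch. Then a small disc around $x$ is a limit of discs in the smooth locus of $Q$, so all $w_x(A)$ are integers. The number $a(w_x,Q,0)+w_x(R)$ is the log order at $w_x$ of the volume form of $\C^m$, so it is an integer too. Since $Q$ is klt, we get $a(w_x,Q,0)\ge1$.

Since $\delta_\pm\notin\Z$, both origins are points of contact. Call their valuations $w_\pm$. Then $w_\pm(A)\equiv\deg_\pm A\pmod\Z$. In particular $w_\pm(G)\equiv\delta_\pm$. Moreover, $w_+(F_j)+w_-(F_j)$ is at least $2$ for $j\le k$ and at least $1$ for $j>k$. Thus
\begin{equation}\label{e-F}
w_+(F)+w_-(F)\ge c+k .
\end{equation}

Let $\mathcal T$ be the sheaf on the normalised curve which equals $\gamma^*T_Y(-\log E)$ near the two origins, and $\gamma^*T_Y(-\log E)+\OO\cdot\gamma'$ elsewhere. Since the orders of contact are constant, the derivative of the family along any tangent vector of $T'$ is a section of $\mathcal T$. The differential of $\pi$ embeds $\mathcal T$ in $\OO^m$. The colength is $a(w_x,Q,0)+w_x(R)$ at an origin, and $a(w_x,Q,0)+w_x(R)-1$ at any other point of contact. Since $\sum_x w_x(R)=e$, the total colength $l$ satisfies
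$$
l\ge a(w_+,Q,0)+a(w_-,Q,0)+e .
$$

The pairs of $\C^m$-valued polynomials of degree $\le L$, in $U$ and in $V$, have image of dimension at least $\min(l,L)$ in $\OO^m/\mathcal T$. Indeed, on each branch the image grows strictly with the degree until it is everything. The space $P$ has codimension $m$ among such pairs, and the tangent space of $T'$ maps to zero. Hence $\operatorname{codim}_PT'\ge\min(l,L)-m$.

Taking $L>e+c+m$ and using \eqref{e-codim}, we get $l\le e+k+m$. So
$$
a(w_+,Q,0)+a(w_-,Q,0)\le m+k .
$$
Together with \eqref{e-F} and $k\le c$, this gives both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there is an infinite sequence. Applying Remark \ref{r-lift} to a small $\Q$-factorialisation, we may assume that the flips are extremal and $\Q$-factorial. By Lemma \ref{l-centres}, we may assume that they move no valuation with $a_\Delta=0$.

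Since $K_X+\Delta\sim0$, the sequence is also a sequence of log flips for the klt boundary $(1-\epsilon)\Delta+\epsilon B$, for any rational $0<\epsilon\le1$. Take a $\Q$-factorial dlt modification of $(X,\Delta)$. It is log symplectic, because $\omega$ has at most log poles along the extracted divisors \cite[Theorem 1.5]{GKKP}. For small $\epsilon$, the crepant pullback of $(1-\epsilon)\Delta+\epsilon B$ is effective, so we can apply Remark \ref{r-lift} again. No step changes the log discrepancy of a valuation with $a_\Delta=0$. So each step is an isomorphism at the generic points of the lc centres, and the dlt property is preserved. We may therefore assume that all $(X_i,\Delta_i)$ are dlt.

Changing the boundary once more, we may also assume that
$$
B_i=(1-\epsilon)\Delta_i+\epsilon B_i',\qquad\epsilon=\frac1{8d+8},
$$
where $(X_i,B_i')$ is klt. Fix $N$ with $NB_1$ integral.

Define $\mu_i$ as in Lemma \ref{l-finite}. By Remark \ref{r-input}(1), $\mu:=\liminf\mu_i$ is finite. After truncating, $\mu_i>\mu-\frac14$ for all $i$. So the set $\mathcal S$ of integral valuations with $a_1(v)\le\mu+\frac12$ which are moved by the sequence is finite. Choose an integer $r\ge2$ such that $\pm\frac1r+\Z$ contains no value of $Na_1$ on an integral valuation, and none of the finite limits $\lim Na_i(v)$ with $v\in\mathcal S$. This is possible because these numbers form a finite set modulo $\Z$.

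Take $i$ with $\mu_i\le\mu+\frac14$; there are infinitely many such $i$. Let $v_0$ be an integral valuation moved by the $i$-th flip, with $a_i(v_0)=\mu_i$. Define $z$ and $c$ for $v_0$ as in Lemma \ref{l-lower}, and let $W$ be the slice at its centre. It has dimension $z+1$. The map $W\to Q=W/\mu_r$ is \'etale in codimension one.

Apply Lemmas \ref{l-surface} and \ref{l-node} to a small neighbourhood of $o\in Q$, with $G=\frac1r\Div s^r$ and with the $F_j$ given by the $c$ components of $\Delta_i$. We get valuations $u_\pm$ over $W$, integral on $Q$, such that $u_\pm(s)\equiv\pm\frac1r\pmod\Z$ and
$$
a(u_+,W,\Delta_W)+a(u_-,W,\Delta_W)\le z+1-c\le2a_\Delta(v_0)+1 .
$$
The last inequality is Lemma \ref{l-lower}. The two log discrepancies are nonnegative integers, because $\Omega\wedge\dlog s$ descends to $Q$. So $c\le z+1$, and one of the two valuations, say $u$, satisfies
$$
a(u,W,\Delta_W)\le a_\Delta(v_0),\qquad a(u,W,0)\le z+1+c\le2d+2 .
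$$

Since $u(s)\ne0$, the restriction $v$ of $u$ to $\C(X)$ is a nontrivial integral valuation. By \eqref{e-W},
$$
a_i(v)\le a(u,W,B_W)\le(1-\epsilon)a_\Delta(v_0)+(2d+2)\epsilon\le\mu_i+\tfrac14\le\mu+\tfrac12,
$$
and the interval $[Na_i(v),Na_{i+1}(v)]$ meets $\pm\frac1r+\Z$. By the choice of $r$, this interval is not the single point $Na_1(v)$. So $v$ is moved by the sequence, and $v\in\mathcal S$.

Since $\mathcal S$ is finite, the same $v$ occurs for infinitely many $i$. Then $Na_i(v)$ is bounded, and its limit lies in the closed set $\pm\frac1r+\Z$. This contradicts the choice of $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hilb}]
Let $C$ be the anticanonical curve, and let $\sigma$ be a $2$-form with $\Div\sigma=-C$. The sum of the pullbacks of $\sigma$ makes the product $(S,C)^n$ a log symplectic pair. The map from $S^n$ to the symmetric product is \'etale in codimension one, so the symmetric product is log symplectic too.

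The Hilbert-Chow morphism is crepant. The image of its exceptional divisor is not contained in the boundary, and the form is regular along this divisor \cite{Be}. So $X$ carries the structure of a log symplectic pair, and every step of an LMMP preserves it. There are only finitely many divisorial contractions, so Theorem \ref{main} gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} F.~Ambro, \emph{On minimal log discrepancies}, Math. Res. Lett. 6 (1999).

\bibitem{Be} A.~Beauville, \emph{Vari\'et\'es K\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).

\bibitem{B2} C.~Birkar, \emph{Ascending chain condition for log canonical thresholds and termination of log flips}, Duke Math. J. 136 (2007).

\bibitem{B} C.~Birkar, \emph{Log minimal models according to Shokurov}, Algebra Number Theory 3 (2009).

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

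\bibitem{Bo} A.~Borisov, \emph{Minimal discrepancies of toric singularities}, Manuscripta Math. 92 (1997).

\bibitem{CT} J.-C.~Chen, H.-H.~Tseng, \emph{Rational curves on Campana orbifolds}, arXiv:2611.15191.

\bibitem{GNS} Y.~Gongyo, Y.~Nakamura, K.~Shibata, \emph{Lower semi-continuity of minimal log discrepancies implies precise inversion of adjunction for dlt pairs}, arXiv:2612.20564.

\bibitem{GKKP} D.~Greb, S.~Kebekus, S.~Kov\'acs, T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES 114 (2011).

\bibitem{GHK} M.~Gross, P.~Hacking, S.~Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015).

\bibitem{HMX} C.~Hacon, J.~McKernan, C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. 180 (2014).

\bibitem{H} K.~Hashizume, \emph{Full termination of MMP for klt pairs with big boundaries}, arXiv:2609.33679.

\bibitem{Ka} D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).

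\bibitem{KS} S.~Kebekus, C.~Schnell, \emph{Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities}, J. Amer. Math. Soc. 34 (2021).

\bibitem{K} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{L} A.~Landi, \emph{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.

\bibitem{LP} C.~Lehn, G.~Pacienza, \emph{Deformations of singular symplectic varieties and termination of the log minimal model program}, Algebr. Geom. 3 (2016).

\bibitem{LX} C.~Li, C.~Xu, \emph{Stability of valuations and Koll\'ar components}, J. Eur. Math. Soc. 22 (2020).

\bibitem{N} Y.~Namikawa, \emph{Deformation theory of singular symplectic $n$-folds}, Math. Ann. 319 (2001).

\bibitem{O1} OpenAI, \emph{Minimal models and Mori fibre spaces for generalized log canonical $\Q$-pairs}, preprint (2026), github.com/openai/math.

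\bibitem{O2} OpenAI, \emph{Termination for projective log canonical fourfolds with rational boundary}, preprint (2026), github.com/openai/math.

\bibitem{O3} OpenAI, \emph{Uniform Cartier sections for Fano type contractions}, preprint (2026), github.com/openai/math.

\bibitem{P} B.~Pym, \emph{Constructions and classifications of projective Poisson varieties}, arXiv:1701.08852.

\bibitem{Sh} V.V.~Shokurov, \emph{Letters of a bi-rationalist V. Minimal log discrepancies and termination of log flips}, Proc. Steklov Inst. Math. 246 (2004).

\bibitem{T} S.~Takagi, \emph{Formulas for multiplier ideals on singular varieties}, Amer. J. Math. 128 (2006).

\bibitem{Th} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996).

\bibitem{X} Z.~Xu, \emph{Free rational curves on singular Fano varieties}, arXiv:2611.30137.

\end{thebibliography}
\end{document}
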